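\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\rE}{\operatorname{E}}
\newcommand{\rC}{\operatorname{C}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
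\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[The nc Nevo--Sageev theorem without unique stationarity]{The noncommutative Nevo--Sageev theorem without unique stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houdayer showed that if the Poisson boundary of a countable group $\Gamma$ is uniquely stationary, then every amenable stationary extension of $\rL(\Gamma)$ contains the noncommutative Poisson boundary with expectation. For any von Neumann algebra $M$ with separable predual and any normal hyperstate, we identify a part of the boundary that all such extensions contain. It is optimal when $M$ has a weakly dense exact $\rC^*$-subalgebra, and for every $M$ it is the whole boundary for a generic hyperstate. We also construct a random walk on a non-exact group for which Houdayer's conclusion holds although the boundary is not uniquely stationary.
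\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $M$ be a von Neumann algebra with separable predual and $\phi \in M_*$ a faithful state. Represent $M$ on $H = \rL^2(M,\phi)$, with cyclic vector $\Omega$. As in \cite{DP20}, a \emph{hyperstate} is a state $\varphi$ on $\rB(H)$ that extends $\phi$. The formula
$$\langle \cP_\varphi(T)x\Omega, y\Omega\rangle = \varphi(y^*Tx) \qquad (x,y \in M)$$
gives a bijection between (normal) hyperstates and (normal) unital completely positive, or ucp, maps $\cP_\varphi : \rB(H) \to \rB(H)$ fixing $M$ pointwise. We write $\cS$ for the set of normal hyperstates with the norm topology. When $\phi$ is a trace, we write $\cS_{\rm reg} \subset \cS$ for the closed convex subset of \emph{regular} hyperstates, those that also agree with $\langle\,\cdot\,\Omega,\Omega\rangle$ on $M'$.

For $\varphi \in \cS$, the space $\sB_\varphi = \{T \in \rB(H) \mid \cP_\varphi(T) = T\}$ is the range of a ucp projection on $\rB(H)$. With the Choi--Effros product it is an amenable von Neumann algebra containing $M$, called the \emph{noncommutative Poisson boundary} (see \cite{Iz04, DP20}, and \cite{Zh26} for nontracial algebras). Its weak$^*$ topology is inherited from $\rB(H)$.

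By a \emph{stationary extension} we mean an inclusion of von Neumann algebras $M \subset \sM$ together with a faithful normal ucp map $\Theta : \sM \to \sB_\varphi$ fixing $M$ pointwise. Let $\mult(\Theta)$ be the multiplicative domain of $\Theta$. We say that $\varphi$ has the \emph{Nevo--Sageev property} if $\Theta(\mult(\Theta)) = \sB_\varphi$ for every stationary extension with $\sM$ amenable. This equality means that $\sB_\varphi$ embeds in $\sM$ in such a way that $\Theta$ becomes a conditional expectation.

Suppose that $M = \rL(\Gamma)$ for a countable group $\Gamma$, and that the support of $\mu \in \Prob(\Gamma)$ generates $\Gamma$ as a semigroup. The hyperstate $\varphi_\mu = \sum_\gamma \mu(\gamma)\langle\,\cdot\,\delta_\gamma,\delta_\gamma\rangle$ then has boundary $\rL(\Gamma \curvearrowright B)$, where $(B,\nu)$ is the Poisson boundary of $(\Gamma,\mu)$ \cite{Iz04}. Extending \cite[Theorem 9.2]{NS11}, Houdayer \cite[Theorem A]{Ho24} proved that $\varphi_\mu$ has the Nevo--Sageev property if $(B,\nu)$ is \emph{uniquely stationary}, that is, if it has a compact metrizable model with no other stationary probability measure. Zhou \cite{Zh25} obtained a version for tracial von Neumann algebras, assuming finite entropy and a noncommutative form of unique stationarity (see also \cite{JLS26}).

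The hypothesis cannot simply be deleted: if $M$ is amenable and $\sB_\varphi \neq M$, then $\sM = M$ is a counterexample. What survives in general is governed by the behavior of harmonic operators under perturbation of $\varphi$.

\begin{defn*}
A contraction $x \in \sB_\varphi$ is \emph{persistent} if for every sequence $\varphi_n \to \varphi$ in $\cS$ there are contractions $x_n \in \sB_{\varphi_n}$ with $x_n \to x$ weak$^*$ in $\rB(H)$. Let $M \subset \sD_\varphi \subset \sB_\varphi$ be the von Neumann subalgebra generated by the persistent unitaries of $\sB_\varphi$.
\end{defn*}

Call an inclusion $M \subset \sM$ \emph{relatively injective} if it extends to a ucp map $\rB(H) \to \sM$. This holds whenever $\sM$ is amenable. Our first result makes no assumption on $\varphi$.

\begin{letterthm}\label{thm-main}
Let $M$ be a von Neumann algebra with separable predual and let $\varphi \in \cS$.
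\begin{itemize}
\item[$(\rm i)$] Every relatively injective stationary extension $(\sM,\Theta)$, and in particular every amenable one, satisfies $\sD_\varphi \subset \Theta(\mult(\Theta))$.
\item[$(\rm ii)$] Equality holds for some relatively injective stationary extension. If $M$ has a weakly dense exact $\rC^*$-subalgebra, then equality holds for some amenable one.
\end{itemize}
\end{letterthm}

In the group case, $\sD_{\varphi_\mu}$ contains every uniquely stationary factor of $B$ (Lemma \ref{lem-usb}), so Theorem \ref{thm-main} implies Houdayer's theorem. As an example, let $\Gamma$ be nonelementary hyperbolic. Its Gromov boundary is an amenable, uniquely stationary factor of $B$ \cite{Ad94, Ka00}, and hence $\sD_{\varphi_\mu} = \rL(\Gamma \curvearrowright \partial\Gamma)$. By \cite{CF25}, this can be a proper subalgebra of $\sB_{\varphi_\mu}$.

The full conclusion of Houdayer's theorem holds generically for every $M$.

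\begin{letterthm}\label{thm-generic}
Let $M$ be a von Neumann algebra with separable predual. For all $\varphi$ in a dense $G_\delta$ subset of $\cS$, we have $\sD_\varphi = \sB_\varphi$, and so $\varphi$ has the Nevo--Sageev property. If $\phi$ is a trace, the same holds on a dense $G_\delta$ subset of $\cS_{\rm reg}$.
\end{letterthm}

This extends the characterization in \cite[Corollary B]{Ho24} to factors with no underlying group.

\begin{lettercor}\label{cor-char}
Let $M$ be a type ${\rm II_1}$ factor with separable predual and $\phi$ its trace. For all $\varphi$ in a dense $G_\delta$ subset of $\cS_{\rm reg}$, an inclusion $M \subset \sM$ is isomorphic over $M$ to $M \subset \sB_\varphi$ if and only if
\begin{itemize}
\item[$(\rm i)$] $\sM$ is amenable and $M' \cap \sM = \C 1$;
\item[$(\rm ii)$] $\id_M$ extends to a normal ucp map $\sM \to \sB_\varphi$;
\item[$(\rm iii)$] $\sM$ has no normal conditional expectation onto a proper von Neumann subalgebra containing $M$.
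\end{itemize}
\end{lettercor}

For exact groups, Theorem \ref{thm-main} shows that the Nevo--Sageev property is equivalent to $\sD_\varphi = \sB_\varphi$. One may ask whether this condition, or even unique stationarity, is always necessary. It is not.

\begin{letterthm}\label{thm-example}
There are a countable icc group $\Gamma$ and a fully supported $\mu \in \Prob(\Gamma)$ such that $\varphi_\mu$ has the Nevo--Sageev property and $\sD_{\varphi_\mu} \neq \sB_{\varphi_\mu}$. In particular, the conclusion of \cite[Theorem A]{Ho24} holds for $(\Gamma,\mu)$, although the Poisson boundary is not uniquely stationary.
\end{letterthm}

The group is a permutational wreath product whose lamp group is built from Osajda's small cancellation labellings of expanders \cite{Os20}. It is non-exact by Theorem \ref{thm-main}. Without exactness, we do not obtain a necessary and sufficient condition for the Nevo--Sageev property. We also have no control on entropy in Theorems \ref{thm-generic} and \ref{thm-example}.

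Our use of multiplicative domains follows \cite{Ho24}. Changing a boundary by mixing in a small multiple of a suitable measure is an idea found in \cite{KV83, Wi90, HK23}, and we measure boundaries by quotient norms as in \cite{Wi90}. Unique stationarity is related to continuity of entropy in \cite{Si25}. That injectivity and amenability conditions for actions can differ for non-exact groups is known from \cite{BEW24}. The last step of Proposition \ref{prop-rigid} is in the spirit of \cite{BC15}.

\section{Proofs of the main results}

\subsection{Persistent operators}

We begin with a standard observation. We write $\mathfrak X_1$ for the closed unit ball of a normed space $\mathfrak X$.

\begin{lem}\label{lem-mult}
A faithful normal ucp map $\Theta : \sM \to \sB$ restricts to a normal $*$-isomorphism from $\mult(\Theta)$ onto a von Neumann subalgebra of $\sB$. A unitary $u \in \sB$ lies in this subalgebra if and only if $u = \Theta(x)$ for some $x \in \sM_1$, and such an $x$ is unique.
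\end{lem}

\begin{proof}
The restriction is a normal $*$-homomorphism, injective by faithfulness. If $x \in \sM_1$ and $\Theta(x) = u$, then $1 = u^*u \leq \Theta(x^*x) \leq 1$, and likewise for $xx^*$. Hence $x \in \mult(\Theta)$.
\end{proof}

For $\omega \in \rB(H)_*$, the affine map $\psi \mapsto \omega \circ \cP_\psi$ on the set of hyperstates is weak$^*$ continuous and uniformly norm continuous. This is clear for $\omega = \langle\,\cdot\,x\Omega,y\Omega\rangle$, and these functionals span a dense subspace.

When $\phi$ is a trace, every $\psi \in \cS$ can be written as
\begin{equation}\label{eq-kraus}
\psi = \sum_n \langle\,\cdot\,z_n\Omega,z_n\Omega\rangle, \qquad \cP_\psi(T) = \sum_n Jz_nJ\,T\,Jz_n^*J,
\end{equation}
with $z_n \in M$ and $\sum z_nz_n^* = 1$ \cite[Proposition 2.8]{DP20}. It is regular exactly when $\sum z_n^*z_n = 1$.

\begin{lem}\label{lem-approx}
Let $\Phi : \rB(H) \to \rB(H)$ be a ucp map fixing $M$ pointwise, $\omega \in \rB(H)_*$ and $\varepsilon > 0$. There is $\psi \in \cS$ with $\|\omega \circ \cP_\psi\| \leq \|\omega \circ \Phi\| + \varepsilon$. If $\phi$ is a trace, $\psi$ can be chosen regular.
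\end{lem}

\begin{proof}
Write $\Phi = \cP_m$. We first show that $m$ lies in the weak$^*$ closure of $\cS$. Take normal states $\psi_i \to m$ weak$^*$. By Mazur's theorem we may assume that $\|\psi_i|_M - \phi\| \to 0$. Let $\xi_i \in H \otimes \ell^2$ implement $\psi_i$, and let $\zeta_i \in H$ be the vector of the natural cone implementing $\psi_i|_M$. Let $W_i$ be the $M$-modular partial isometry $x\zeta_i \mapsto x\xi_i$. Then
$$V_i = W_i \oplus (1 - W_i^*W_i) : H \to (H \otimes \ell^2) \oplus H$$
is an $M$-modular isometry with $V_i\zeta_i = \xi_i$. The vector state of $V_i\Omega$ belongs to $\cS$, and its distance to $\psi_i$ is at most $2\|\zeta_i - \Omega\| \leq 2\|\psi_i|_M - \phi\|^{1/2}$.

We may therefore choose a net $\psi_i \to m$ with $\psi_i \in \cS$. By Goldstine's theorem we may also choose normal functionals $\alpha_i \to \omega \circ \Phi$ weak$^*$ with $\|\alpha_i\| \leq \|\omega \circ \Phi\|$. Then $\omega \circ \cP_{\psi_i} - \alpha_i \to 0$ weakly in $\rB(H)_*$, and a convex combination of the $\psi_i$ has the required property.

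Assume that $\phi$ is a trace and write $\psi$ as in \eqref{eq-kraus}. By uniform continuity, small perturbations of $\psi$ are harmless. Replacing the $z_n$ with $n > N$ by the single element $(\sum_{n>N} z_nz_n^*)^{1/2}$, we may assume that the family is finite. Then $h = \sum z_n^*z_n$ has center-valued trace $1$.

Given $\delta > 0$, Dixmier's theorem provides a convex combination of unitary conjugates with $\|\sum c_ku_k^*hu_k - 1\| \leq \delta$. Replacing $(z_n)$ by $(c_k^{1/2}z_nu_k)$ precomposes $\cP_\psi$ with a ucp map, which does not increase $\|\omega \circ \cP_\psi\|$. So we may assume that $\|h - 1\| \leq \delta$. The positive elements $\delta 1$ and $(1+\delta)1 - h$ have the same center-valued trace. By \cite{KP70}, they are equal to $\sum y_ny_n^*$ and $\sum y_n^*y_n$ for some $y_n \in M$. The union of the families $(z_n)$ and $(y_n)$, divided by $(1+\delta)^{1/2}$, defines a regular hyperstate within $2\delta$ of $\psi$.
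\end{proof}

For $\varphi \in \cS$ and $\omega \in \rB(H)_*$, set $N_\varphi(\omega) = \|\omega|_{\sB_\varphi}\|$. Let $\mathcal E_\varphi$ be the set of ucp maps $\rB(H) \to \sB_\varphi$ fixing $M$ pointwise. For $\Phi \in \mathcal E_\varphi$, let $K_\Phi$ be the weak$^*$ closure of $\Phi(\rB(H)_1)$.

\begin{lem}\label{lem-perturb}
Let $\omega \in \rB(H)_*$.
\begin{itemize}
\item[$(\rm i)$] The function $\varphi \mapsto N_\varphi(\omega)$ is upper semicontinuous on $\cS$.
\item[$(\rm ii)$] For $\varphi \in \cS$ and $\Phi \in \mathcal E_\varphi$, there is a sequence $\varphi_n \to \varphi$ in $\cS$ with $\limsup_n N_{\varphi_n}(\omega) \leq \|\omega \circ \Phi\|$. If $\varphi$ is regular, the $\varphi_n$ can be chosen regular.
\end{itemize}
\end{lem}

\begin{proof}
$(\rm i)$ By duality, $N_\varphi(\omega) = \inf_{\alpha \in \rB(H)_*} \|\omega - \alpha + \alpha \circ \cP_\varphi\|$. This is an infimum of continuous functions.

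$(\rm ii)$ For $0 < t < 1$, put $\omega_t = t\sum_{k \geq 0}(1-t)^k\,\omega \circ \cP_\varphi^k$. Then $\omega_t \circ \Phi = \omega \circ \Phi$. By Lemma \ref{lem-approx}, choose $\psi \in \cS$, regular in the tracial case, with $\|\omega_t \circ \cP_\psi\| \leq \|\omega \circ \Phi\| + t$. Set $\varphi_t = (1-t)\varphi + t\psi$. If $T \in \sB_{\varphi_t}$, iterating the identity $T = t\cP_\psi(T) + (1-t)\cP_\varphi(T)$ gives
\begin{equation}\label{eq-resolvent}
\omega(T) = \omega_t(\cP_\psi(T)).
\end{equation}
Thus $N_{\varphi_t}(\omega) \leq \|\omega \circ \Phi\| + t$, and we let $t \to 0$.
\end{proof}

\begin{lem}\label{lem-persistent}
The set of persistent contractions of $\sB_\varphi$ is $\bigcap_{\Phi \in \mathcal E_\varphi} K_\Phi$.
\end{lem}

\begin{proof}
If $x \notin K_\Phi$, the Hahn--Banach theorem gives $\omega \in \rB(H)_*$ with $|\omega(x)| > \|\omega \circ \Phi\|$. The sequence from Lemma \ref{lem-perturb}$(\rm ii)$ shows that $x$ is not persistent.

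Conversely, suppose that $x$ is not persistent, and let $d$ metrize the weak$^*$ topology of $\rB(H)_1$. There are $\varepsilon > 0$ and $\varphi_n \to \varphi$ with $d(x,(\sB_{\varphi_n})_1) \geq \varepsilon$ for all $n$. Pick $\Phi_n \in \mathcal E_{\varphi_n}$ and let $\Phi$ be their pointwise weak$^*$ limit along a free ultrafilter. For every normal $\omega$,
$$\|\omega \circ \cP_\varphi \circ \Phi_n - \omega \circ \Phi_n\| \leq \|\omega \circ \cP_\varphi - \omega \circ \cP_{\varphi_n}\| \to 0.$$
Hence $\Phi \in \mathcal E_\varphi$, and $d(x,K_\Phi) \geq \varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
$(\rm i)$ Let $\iota : \rB(H) \to \sM$ be a ucp extension of the inclusion. Then $\Theta \circ \iota \in \mathcal E_\varphi$. Since $\Theta(\sM_1)$ is weak$^*$ compact, it contains $K_{\Theta \circ \iota}$, and therefore every persistent unitary. Now apply Lemma \ref{lem-mult}.

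$(\rm ii)$ As $\rB(H)_1$ is second countable, the intersection in Lemma \ref{lem-persistent} is attained by a sequence $(\Phi_k)_{k \geq 1}$. Put $\Phi = \sum 2^{-k}\Phi_k$. For every $k$,
$$K_\Phi \subset 2^{-k}K_{\Phi_k} + (1 - 2^{-k})(\sB_\varphi)_1.$$
Unitaries are extreme points of $(\sB_\varphi)_1$, so every unitary in $K_\Phi$ is persistent.

We choose unital $\rC^*$-algebras $\mathfrak A \subset \mathfrak C$, with $\mathfrak A$ weakly dense in $M$, and a ucp map $\Psi : \mathfrak C \to \rB(H)$ fixing $\mathfrak A$. In general, take $\mathfrak A = M$, $\mathfrak C = \rB(H)$ and $\Psi = \id$. Under the exactness assumption, take $\mathfrak A$ separable, unital and exact, embed it unitally in the Cuntz algebra $\mathfrak C = \mathcal O_2$ \cite{KP00}, and obtain $\Psi$ from Arveson's extension theorem.

Extend $\Phi \circ \Psi$ to a normal ucp map $\mathfrak C^{**} \to \sB_\varphi$. This map is $\mathfrak A$-bimodular, so its support $p$ commutes with $\mathfrak A$. Its restriction $\Theta$ to $\sM = p\mathfrak C^{**}p$ is faithful, and $\mathfrak Ap \subset \mult(\Theta)$. Hence $M \subset \Theta(\mult(\Theta))$, and the inverse of $\Theta|_{\mult(\Theta)}$ embeds $M$ in $\sM$, sending $a \in \mathfrak A$ to $ap$. Thus $(\sM,\Theta)$ is a stationary extension. In the first case it is relatively injective, through $T \mapsto pTp$. In the second case it is amenable, because $\mathcal O_2$ is nuclear.

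Finally, $\Theta(\sM_1) \subset K_\Phi$, so every unitary of $\Theta(\mult(\Theta))$ is persistent. With $(\rm i)$, this gives $\Theta(\mult(\Theta)) = \sD_\varphi$. It also shows that all unitaries of $\sD_\varphi$ are persistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
An upper semicontinuous function on a complete metric space is continuous at every point of a dense $G_\delta$ set. The space $\rB(H)_*$ is separable and each $N_\varphi$ is $1$-Lipschitz. So there is a dense $G_\delta$ set of $\varphi \in \cS$ at which all the functions $\psi \mapsto N_\psi(\omega)$ are continuous.

For such a $\varphi$, Lemma \ref{lem-perturb}$(\rm ii)$ gives $N_\varphi(\omega) \leq \|\omega \circ \Phi\|$ for all $\omega$ and all $\Phi \in \mathcal E_\varphi$. By Hahn--Banach, $K_\Phi = (\sB_\varphi)_1$. Hence $\sD_\varphi = \sB_\varphi$ by Lemma \ref{lem-persistent}. The same argument applies within $\cS_{\rm reg}$.
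\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-char}]
Faithful hyperstates form a $G_\delta$ subset of $\cS_{\rm reg}$. Indeed, fix an orthonormal basis $(e_k)$ of $H$. By weak compactness, for each $k$ and $n$, the set of $\varphi$ whose density operator kills some $\xi \in H_1$ with $|\langle\xi,e_k\rangle| \geq 1/n$ is closed. Faithful hyperstates are also dense, as one sees by taking convex combinations with $\sum 2^{-n}\langle\,\cdot\,u_n\Omega,u_n\Omega\rangle$, where $(u_n)$ is $\|\cdot\|_2$-dense in the unitary group of $M$. So we may assume that $\varphi$ is faithful and has the Nevo--Sageev property.

Write $\varphi$ as in \eqref{eq-kraus}. An element of $M' \cap \sB_\varphi$ has the form $JxJ$ with $x \in M$ and $\sum z_nxz_n^* = x$. By regularity, $\sum \|xz_n - z_nx\|_2^2 = 0$. The vectors $z_n\Omega$ span a dense subspace of $H$, so $x$ is scalar. Thus $\sB_\varphi$ satisfies $(\rm i)$, and $(\rm ii)$ is trivial. An intermediate subalgebra with expectation is an amenable stationary extension, so it equals $\sB_\varphi$. This gives $(\rm iii)$.

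The converse is proved as in \cite{Ho24}. The support of the map $\Theta$ in $(\rm ii)$ commutes with $M$, so $\Theta$ is faithful by $(\rm i)$. The Nevo--Sageev property makes $\Theta$ a normal conditional expectation onto a copy of $\sB_\varphi$, which equals $\sM$ by $(\rm iii)$.
\end{proof}

\begin{lem}\label{lem-usb}
Let $(B,\nu)$ be the Poisson boundary of $(\Gamma,\mu)$. If a factor $B_0$ of $B$ has a compact model $K$ with a unique stationary probability measure, then $\rL(\Gamma \curvearrowright B_0) \subset \sD_{\varphi_\mu}$.
\end{lem}

\begin{proof}
Let $j : \rC(K) \to \rL^\infty(B) \subset \sB_{\varphi_\mu}$ be the canonical map and $\rE_B : \sB_{\varphi_\mu} \to \rL^\infty(B)$ the canonical expectation. For $\Phi \in \mathcal E_{\varphi_\mu}$, the map $j' = \rE_B \circ \Phi \circ j$ is equivariant. So $\nu \circ j'$ is stationary and equals $\nu \circ j$. It follows that $j'(f)$ and $j(f)$ have the same Poisson transform, whence $j' = j$.

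The compact set $\rE_B(K_\Phi)$ therefore contains $\rL^\infty(B_0)_1$. By the uniqueness in Lemma \ref{lem-mult}, applied to $\rE_B$, every unitary of $\rL^\infty(B_0)$ lies in $K_\Phi$. We conclude by Lemma \ref{lem-persistent}.
\end{proof}

\subsection{A small cancellation group}

The rest of the paper proves Theorem \ref{thm-example}. We first construct a group $\Lambda$ and a $\Lambda$-invariant Markov chain whose boundary has the two required properties. We then pass to a random walk on a wreath product.

Let $(X_j)$ be the $6$-regular graphs of \cite{LPS88}. Their girths tend to infinity and their diameters are at most a constant times their girths. There is also $c > 0$ such that every set $U$ of at most half of the vertices of $X_j$ has a $1$-neighborhood of size at least $(1+c)|U|$. By \cite[Theorem 2.7]{Os20}, after passing to a subsequence, the edges can be oriented and labelled by a finite alphabet $A_0$ so that the following hold. An edge traversed backwards reads the inverse letter.
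\begin{itemize}
\item[$(\rm a)$] Distinct edges leaving a vertex have distinct labels.
\item[$(\rm b)$] The label of a non-backtracking path in $X_j$ of length at least $\frac1{12}\girth(X_j)$ is not the label of any other path in $\bigsqcup_i X_i$.
\end{itemize}

Choose a root and a geodesic spanning tree in each $X_j$. The \emph{type} $v(x)$ of a vertex $x$ is the set of labels of the descending tree paths starting at $x$. Its cardinality $|v(x)|$ is the number of descendants of $x$, including $x$. Let $\pi_j(v)$ be the proportion of vertices of $X_j$ of type $v$.

The sequence $(\pi_j)$ is tight. To see this, let $r$ be the least radius for which the ball around the root contains more than half of $X_j$. By expansion, the vertices of depth $< r-k$ and those of depth $> r+k$ each have proportion at most $\frac12(1+c)^{-k}$. A vertex with a descendant $2k+1$ levels below it either belongs to the first set or is the $(2k+1)$-st ancestor of a vertex in the second. So, apart from a proportion at most $(1+c)^{-k}$, the vertices have types in a finite set depending only on $k$.

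Passing to a subsequence, we assume that $\pi_j \to \pi$ in $\ell^1$, and we set $\cV = \{v \mid \pi(v) > 0\}$. More than $2|X_j|$ edges lie outside the spanning tree. By tightness and the pigeonhole principle, we may pass to a further subsequence and find $a_0 \in A_0$, $v_0,v_1 \in \cV$ and $\delta > 0$ with the following property.
\begin{itemize}
\item[$(\rm c)$] Each $X_j$ has at least $\delta|X_j|$ non-tree edges labelled $a_0$ that go from a vertex of type $v_0$ to a vertex of type $v_1$.
\end{itemize}

We now relabel the tree edges. Orient the edge between $x$ and its parent $x'$ towards $x'$, and label it by the new letter $s = (a,v(x'))$, where $a$ is the old label read from $x'$ to $x$. This letter determines both $o(s) = v(x)$ and $t(s) = v(x')$, and $|t(s)| > |o(s)|$. Every vertex of type $t(s)$ receives exactly one edge labelled $s$, and each type equals $t(s)$ for at most six letters $s$. New labels determine old ones, so $(\rm a)$ and $(\rm b)$ remain true.

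Let $\FF$ be the free group on $A_0$ and the new letters. Let $\Lambda$ be the quotient of $\FF$ by the labels of all closed paths in the $X_j$. By $(\rm a)$ and $(\rm b)$, this is a graphical $C'(\frac1{12})$ presentation. Greendlinger's lemma \cite[Section V.4]{LS77} applies to such presentations by \cite[Section 2]{Gr15}, and reads as follows.
\begin{itemize}
\item[$(\rm G)$] If a nonempty cyclically reduced word is trivial in $\Lambda$, then one of its cyclic permutations has a subword $z$ that labels a subpath of a simple cycle $r$ in some $X_j$, with $|z| > \frac34|r|$.
\end{itemize}
The infinite alphabet causes no difficulty, since each relation follows from finitely many of the $X_j$.

Let $S$ be the set of new letters $s$ with $t(s) \in \cV$. Sums over $s$ will always range over $S$. Let $\ell(x) \in \Lambda$ be the element read along any path from $x$ to the root, and put
$$\beta^j_v = \frac{1}{|X_j|}\sum_{x \in X_j,\ v(x) = v}\delta_{\ell(x)} \in \ell^1(\Lambda).$$
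An edge labelled $a$ from $x$ to $x'$ gives $\ell(x) = a\ell(x')$. Grouping vertices by their outgoing tree edge, we get
\begin{equation}\label{eq-almost}
\Big\|\beta^j_v - \sum_{o(s) = v}s\beta^j_{t(s)}\Big\| \leq \frac{1}{|X_j|} + 6\sum_{v' \notin \cV}\pi_j(v') \longrightarrow 0.
\end{equation}
Comparing masses gives $\pi(v) = \sum_{o(s) = v}\pi(t(s))$. In particular, $o(s) \in \cV$ for $s \in S$. Property $(\rm c)$ gives
\begin{equation}\label{eq-overlap}
\limsup_j\|\beta^j_{v_0} - a_0\beta^j_{v_1}\| \leq \pi(v_0) + \pi(v_1) - 2\delta.
\end{equation}

Let $F < \FF$ be generated by $S$, and let $F_n < F$ be generated by $S_n = \{s \in S \mid |o(s)| \geq n\}$. Let $\cL$ be the set of reduced words that can be read in infinitely many $X_j$. It is closed under inverses and subwords. By $(\rm b)$, a word of $\cL$ that can be read in $X_j$ has length $< \frac1{12}\girth(X_j)$.

Moreover, a reduced word of $F$ that can be read in some $X_j$ belongs to $\cL$. Indeed, if it is nonempty, it labels a tree path whose highest vertex has type in $\cV$, and it can be read below every vertex of that type.

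Set $\cA = F\cL F \subset \FF$.

\begin{lem}\label{lem-sc}
\begin{itemize}
\item[$(\rm i)$] A product of three elements of $\cA$ that is trivial in $\Lambda$ is trivial in $\FF$.
\item[$(\rm ii)$] If $g \in \Lambda$ is not in the image of $\cA$, there is $n$ such that, for every $g' \in FgF$, the set $S_n \sqcup g'S_ng'^{-1}$ freely generates a subgroup of $\Lambda$.
\end{itemize}
\end{lem}

By $(\rm i)$, we may regard $F \subset \cA$ as subsets of $\Lambda$. Writing $\tilde g \in \FF$ for the lift of $g \in \cA$, we have $\widetilde{gh} = \tilde g\tilde h$ whenever $g,h,gh \in \cA$. Also $a_0 \in \cA \setminus F$.

\begin{proof}
$(\rm i)$ The product has seven factors from $F \cup \cL$, and its cyclic reduction is a concatenation of subwords of these factors. If it is nonempty, the word $z$ given by $(\rm G)$ is a concatenation of at most eight such subwords. Each is read in $X_j$, and so belongs to $\cL$. Hence $|z| < \frac8{12}|r|$, a contradiction.

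$(\rm ii)$ Let $x$ be a shortest word representing an element of $FgF$. Then $x \notin \cL$, and $x$ neither begins nor ends with a letter of $S^{\pm1}$. By minimality, a subword of $x$ read along a cycle $r$ has length at most $|r|/2$. Choose $n$ larger than the sizes of the finitely many $X_j$ in which $x$ can be read. No letter of $S_n$ occurs in these graphs.

If the conclusion fails, then after conjugation we obtain a word
$$f_1\,x\,f_2\,x^{-1} \cdots f_{2k-1}\,x\,f_{2k}\,x^{-1} \qquad (k \geq 1)$$
that is trivial in $\Lambda$, where each $f_i$ is a reduced word conjugate in $F$ to a nontrivial element of $F_n$. This word is cyclically reduced, and each $f_i$ contains a letter of $S_n^{\pm1}$.

Let $z$ and $r$ be given by $(\rm G)$. By the choice of $n$, the word $z$ cannot contain both a whole block $x^{\pm1}$ and a whole block $f_i$. So it meets at most three consecutive blocks. If it meets at most one block $x^{\pm1}$, then $|z| \leq (\frac12 + \frac2{12})|r|$.

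Otherwise $z = x'f_ix''$, where $x'^{-1}$ and $x''$ are prefixes of the same word $x^{\pm1}$. The shorter of the two is read from both endpoints of the path labelled $f_i$. These endpoints are distinct, since $0 < |f_i| < \frac1{12}\girth(X_j)$. By $(\rm b)$, the shorter word has length $< |r|/12$, and again $|z| \leq (\frac12 + \frac2{12})|r|$. Both cases contradict $(\rm G)$.
\end{proof}

Suppose that $F_n$ acts on a unital $\rC^*$-algebra. An \emph{$n$-flow} on this algebra is a family of positive functionals $m_v$, indexed by the $v \in \cV$ with $|v| \geq n$, such that
$$m_v(1) = \pi(v) \qquad\text{and}\qquad m_v = \sum_{o(s) = v}sm_{t(s)}.$$
A \emph{flow} is a $1$-flow. A word $w = s_1 \cdots s_k$ with letters in $S$ is \emph{admissible} if $t(s_i) = o(s_{i+1})$ for all $i < k$, and we then put $t(w) = t(s_k)$. In a free group, $[w]$ denotes the set of reduced words beginning with $w$.

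\begin{lem}\label{lem-free}
Let $G$ be a free group with a basis containing $S_n$, and let $(m_v)$ be an $n$-flow on $\ell^\infty(G)$. For every nonempty admissible word $w$ in $S_n$, the finitely additive measure $wm_{t(w)}$ is carried by $[w]$.
\end{lem}

\begin{proof}
We have $wm_{t(w)} = \sum_{w'}ww'm_{t(w')}$, where $w'$ runs over the admissible continuations of $w$ of length $N$. If $ww'h \notin [w]$, then $h \in [w'^{-1}]$. The sets $[w'^{-1}]$ are pairwise disjoint and $|t(w')| > N$. So the mass outside $[w]$ is at most $\sum_{|v| > N}\pi(v)$, which tends to $0$.
\end{proof}

For a subgroup $G < \Lambda$, a choice of coset representatives gives a unital $G$-equivariant embedding $\ell^\infty(G) \subset \ell^\infty(\Lambda)$. We also view functionals on $\ell^\infty(\Lambda)$ as Radon measures on the Stone--\v Cech compactification $Y$ of $\Lambda$.

\begin{lem}\label{lem-singular}
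Let $(m_v)$ be a flow on $\ell^\infty(\Lambda)$ and put $m = \sum_v m_v$. The measures $sm_{t(s)}$, for $s \in S$, are mutually singular, and $m \perp gm$ for every $g \in \Lambda \setminus \cA$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lem-free} with $G = F$.

For the second, take $n$ as in Lemma \ref{lem-sc}$(\rm ii)$. We have $m = \sum_w wm_{t(w)}$, summed over admissible words of length $n$. So it suffices to show that $m_v \perp g'm_{v'}$ for $g' \in FgF$ and $|v|,|v'| \geq n$. Let $G$ be the free group on $S_n \sqcup g'S_ng'^{-1}$. By Lemma \ref{lem-free}, the restriction of $m_v$ to $\ell^\infty(G)$ is carried by words with first letter in $S_n$. The family $(g'm_{v'})$ is an $n$-flow for the second copy of $S_n$, so its members are carried by words with first letter in $g'S_ng'^{-1}$.
\end{proof}

\subsection{The boundary of a Markov chain}

Let $I = \Lambda \times \cV$, with $\Lambda$ acting by left translation. Define a $\Lambda$-invariant Markov kernel on $I$ by
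$$P\big((g,v),(gs,t(s))\big) = \frac{\pi(t(s))}{\pi(v)} \qquad (s \in S,\ o(s) = v).$$
Let $\partial F$ be the Borel space of infinite reduced words in $S^{\pm1}$, and let $Z = \Lambda \times_F \partial F$ be the induced $\Lambda$-space. A trajectory starting at $i = (g,v)$ with steps $s_1,s_2,\dots$ has an \emph{end} $g \cdot s_1s_2\cdots \in Z$, whose law we denote by $\eta_i$. We give $Z$ the measure class of $\sum_i\eta_i$. For $b \in \ell^1(I)$, we write $b\eta = \sum_i b(i)\eta_i \in \rL^1(Z)$.

\begin{prop}\label{prop-rigid}
Let $\rL(\Lambda) \subset \sM$ with $\sM$ amenable, and let $\Lambda$ act on $\sM$ by conjugation. Every equivariant normal ucp map $\Theta : \sM \to \rL^\infty(Z)$ satisfies $\Theta(\sM_1) = \rL^\infty(Z)_1$.
\end{prop}

\begin{proof}
By martingale convergence, a bounded function on $Z$ annihilated by all the $\eta_i$ is zero. So the $b\eta$ are dense in $\rL^1(Z)$. By Hahn--Banach, it suffices to prove that
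\begin{equation}\label{eq-isometry}
\|b\eta \circ \Theta\| \geq \|b\eta\| \qquad (b \in \ell^1(I)).
\end{equation}
The functionals $\rho_v = \pi(v)\,\eta_{(e,v)} \circ \Theta$ form a flow on $\sM$. Put $\rho = \sum_v\rho_v$. By injectivity, the inclusion $\rL(\Lambda) \subset \sM$ extends to a ucp map on $\rB(\ell^2(\Lambda))$, whose restriction $\iota : \ell^\infty(\Lambda) \to \sM$ is equivariant. Put $m_v = \rho_v \circ \iota$ and $m = \rho \circ \iota$.

\emph{Step 1: reduction to an orthogonality statement.} Let $f \in F$ and let $w$ be a reduced word of $F$. Expand $fm_v = \sum_{w'}fw'm_{t(w')}$ over admissible words of a fixed length $> |f| + |w|$. By Lemma \ref{lem-free}, each term, restricted to $\ell^\infty(F)$, is carried by $[fw']$. This set is either contained in $[w]$ or disjoint from it. Hence $fm_v$ and $\pi(v)\eta_{(f,v)}$ give the same mass to the cylinders defined by $w$ in $F$ and in $\partial F$. Cylinder partitions compute the norm of a measure on $\partial F$, so \eqref{eq-isometry} holds for $b$ supported in $F \times \cV$.

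By equivariance, it holds for $b$ supported in any set $gF \times \cV$. It remains to show that $\rho \perp g\rho$ for all $g \notin F$, since then the contributions of distinct cosets have orthogonal supports. Orthogonality of positive functionals after composition with $\iota$ implies their orthogonality on $\sM$. So Lemma \ref{lem-singular} settles the case $g \notin \cA$. It also shows that the $s\rho_{t(s)}$ are mutually orthogonal.

\emph{Step 2: a state on a reduced crossed product.} Let $D \subset \ell^\infty(\Lambda)^{**}$ be the $\rC^*$-algebra of bounded Borel functions on $Y$. Extend $\iota$ to $D$ by using its normal extension to the bidual. By Lemma \ref{lem-singular}, there are pairwise disjoint Borel sets $V_v \subset Y$ carrying the $m_v$ such that, with $V = \bigcup_v V_v$,
$$V_v = \bigsqcup_{o(s) = v}sV_{t(s)} \qquad\text{and}\qquad V \cap gV = \emptyset \quad\text{for } g \notin \cA.$$
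To obtain them, take the sets where the $m_v$ have positive density with respect to a quasi-invariant measure dominating $m$, and remove an invariant null set.

Represent $\sM$ in standard form and put $\kappa_g = \lambda(g)J\lambda(g)J$. Let $\xi$ and $\xi_v$ be the vectors of the natural cone implementing $\rho$ and $\rho_v$. By orthogonality of supports,
$$\xi = \sum_v\xi_v = \sum_s\kappa_s\xi_{t(s)},$$
and both sums are orthogonal. Since $V_v$ carries $m_v$ and is null for the other $m_{v'}$, we also have $\iota(1_{V_v})\xi = \xi_v$.

The map $xu_g \mapsto x\lambda(g) \otimes \lambda(g)$ identifies $\sM \rtimes_r \Lambda$ with $\sM \otimes_{\min} \rC^*_r(\Lambda)$. Since $\sM$ is amenable, it is semidiscrete, so the product map is continuous on $\sM \otimes_{\min} \sM'$ (see \cite[Sections 3.8 and 9.3]{BO08}). Hence $xu_g \mapsto x\kappa_g$ is a representation of $\sM \rtimes_r \Lambda$, and
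$$\chi(fu_g) = \langle\iota(f)\kappa_g\xi,\xi\rangle$$
defines a state on the reduced crossed product $D \rtimes_r \Lambda$.

Let $\widetilde D \supset D$ be the algebra of bounded Borel functions on $Y \times \Lambda$, with the diagonal action. Extend $\chi$ to a state on $\widetilde D \rtimes_r \Lambda$, with GNS vector $\xi'$. The vectors $u_s1_{V_{t(s)}}\xi'$ and $1_{sV_{t(s)}}\xi'$ both have squared norm $\pi(t(s))$. Their inner product is
$$\chi(u_s1_{V_{t(s)}}) = \langle\kappa_s\xi_{t(s)},\xi\rangle = \pi(t(s)),$$
so they are equal. As $\chi|_D = m$ is countably additive and $\widetilde D$ is commutative, it follows that the functionals $\widetilde m_v = \chi(1_{V_v}\,\cdot\,)$ form a flow on $\widetilde D$.

\emph{Step 3: lifting to the free group.} Enumerate $\Lambda$. For $(y,h) \in V \times \Lambda$, let $k$ be the first element of $\Lambda$ with $kh^{-1}y \in V$. Then $V \cap hk^{-1}V \neq \emptyset$, so $hk^{-1} \in \cA$. Let $\Xi(y,h) \in \FF$ be its lift. The map $\Xi$ is Borel. Since $k$ depends only on $h^{-1}y$, Lemma \ref{lem-sc}$(\rm i)$ gives
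$$\Xi(gy,gh) = \tilde g\,\Xi(y,h) \qquad\text{whenever } y,gy \in V.$$
Therefore the images $\Xi_*\widetilde m_v$ form a flow on $\ell^\infty(\FF)$.

Let $g \in \cA \setminus F$, and let $C \subset \FF$ be the set of reduced words that begin with $|\tilde g| + 1$ letters of $S$. By Lemma \ref{lem-free}, the projection $p = 1_{\Xi^{-1}(C)}$ satisfies $\chi(p) = 1$. The word $\tilde g$ contains a letter outside $S^{\pm1}$, and this letter is not cancelled in any product $\tilde gw$ with $w \in C$. So $\tilde gC \cap C = \emptyset$, and hence $pu_gp = 0$. We obtain
$$\langle\kappa_g\xi,\xi\rangle = \chi(u_g) = \chi(pu_gp) = 0.$$
Orthogonal vectors of the natural cone have orthogonal supports, so $\rho \perp g\rho$.
\end{proof}

We next modify the chain so that all transitions are possible. Fix a $\Lambda$-invariant Markov kernel $R$ on $I$ with positive entries. At a state $(g,v)$, let the chain $Q$ jump according to $R$ with probability $4^{-|v|}$, and follow $P$ otherwise.

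Since $|v|$ increases along $P$-steps, the probability of never jumping is at least $2/3$ from every state. So there are almost surely finitely many jumps, and the trajectory from $i$ has an end in $Z$. Call its law $\zeta_i$. Coupling the two chains gives $\zeta_i \geq \frac23\eta_i$ and
\begin{equation}\label{eq-coupling}
\|bQ^k\eta - b\zeta\| \to 0 \qquad (b \in \ell^1(I)).
\end{equation}
Since $Q\zeta = \zeta$ and $Q$ has positive entries, every $\zeta_i$ belongs to the measure class of $Z$.

For both chains, the end determines the trajectory up to a time shift and finitely many terms. Indeed, if the end is $g \cdot y_1y_2\cdots$, the trajectory eventually runs through the states $(gy_1\cdots y_k,t(y_k))$. By martingale convergence, $\rL^\infty(Z)$ is thus identified isometrically with the bounded harmonic functions of either chain. Dually, the $b\zeta$ are dense in $\rL^1(Z)$, and
\begin{equation}\label{eq-quotient}
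\|b\eta\| = \inf_{b' \in \ell^1(I)}\|b - b' + b'P\|, \qquad \|b\zeta\| = \inf_{b' \in \ell^1(I)}\|b - b' + b'Q\|.
\end{equation}

Call a sequence $(\theta_k)$ of $\Lambda$-invariant Markov kernels on $I$ \emph{dominated} if $\limsup_k\|b\theta_k\| \leq \|b\zeta\|$ for all $b \in \ell^1(I)$. By \eqref{eq-quotient}, the Ces\`aro means of $Q$ form a dominated sequence, and they satisfy $\theta_k\zeta = \zeta$. The graphs $X_j$ provide a second one.

\begin{lem}\label{lem-loss}
There are a dominated sequence $(\theta_k)$ and a finitely supported $b_1 \in \ell^1(I)$ with $\limsup_k\|b_1\theta_k\| < \|b_1\zeta\|$.
\end{lem}

\begin{proof}
Define invariant kernels by $R_j((g,v),\cdot\,) = \pi_j(v)^{-1}g\beta^j_v \otimes \delta_{v_0}$, using $\delta_{(g,v_0)}$ when $\pi_j(v) = 0$. By \eqref{eq-almost}, $\|(b - bP)R_j\| \to 0$ for every $b$. So \eqref{eq-quotient} gives $\limsup_j\|bR_j\| \leq \|b\eta\|$, and in particular
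$$\limsup_j\|bQ^kR_j\| \leq \|bQ^k\eta\|.$$

Put $b_0 = \pi(v_0)\delta_{(e,v_0)} - \pi(v_1)\delta_{(a_0,v_1)}$. Since $a_0 \notin F$, we have $\|b_0\eta\| = \pi(v_0) + \pi(v_1)$. By \eqref{eq-overlap}, $\limsup_j\|b_0R_j\| \leq \|b_0\eta\| - 2\delta$. Choose a finitely supported $b_1$ with $\|b_1\zeta - b_0\eta\| \leq \delta/2$. Then
$$\limsup_j\|b_1Q^kR_j\| \leq \|b_0\eta\| - 2\delta + \|b_1Q^k\eta - b_0\eta\|.$$
By \eqref{eq-coupling}, as $k \to \infty$, the right side of the first display tends to $\|b\zeta\|$, and that of the second has limit at most $\|b_1\zeta\| - \delta$. As $\ell^1(I)$ is separable, we may take $\theta_k = Q^kR_{j(k)}$ with $j(k) \to \infty$ fast enough.
\end{proof}

\subsection{Passing to a random walk}

Let $W = \cV \times \mathbb N$, a union of rays indexed by $\cV$. We use a variant of the Houghton groups. Let $\Sigma$ be the group of permutations $\sigma$ of $W$ such that $\sigma(v,n) = (v,n+k_v)$ outside a finite set, for some finitely supported family of integers $(k_v)$. Set
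$$\Gamma = \Big(\bigoplus_W\Lambda\Big) \rtimes \Sigma.$$
This group is countable. It is icc, as one sees by conjugating with finitary permutations. It acts on $I^W$ and on $B = Z^W$ by permuting and translating coordinates.

Define $c_0 \in I^W$ by $c_0(v,n) = (e,v)$. Its orbit $\mathcal O$ consists of all configurations that agree with $c_0$ outside a finite set. Indeed, for such a configuration, the set of sites of type $v$ differs from the ray $\{v\} \times \mathbb N$ by a finite set, and equals it for all but finitely many $v$. So an element of $\Sigma$ maps the rays onto these sets. The stabilizer $\Sigma_0$ of $c_0$ consists of the finitary permutations preserving every ray, and is locally finite.

For $c \in \mathcal O$, put $\nu_c = \bigotimes_{w \in W}\zeta_{c(w)}$, and let $\nu = \nu_{c_0}$. These measures are equivalent, satisfy $\gamma\nu_c = \nu_{\gamma c}$, and span a dense subspace of $\rL^1(B,\nu)$. Consider the closed convex set
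$$\mathcal C = \{\mu \in \Prob(\Gamma) \mid \mu * \nu = \nu\}.$$

For $a \in \ell^1(\Gamma)$, let $\bar a \in \ell^1(\mathcal O)$ be its image under $\gamma \mapsto \gamma c_0$. Put $\omega_a = \sum_\gamma a(\gamma)\langle\,\cdot\,\delta_\gamma,\delta_\gamma\rangle$ and $N_\mu(a) = N_{\varphi_\mu}(\omega_a)$. Taking diagonals of operators shows that $N_\mu(a)$ is the norm of $a$ as a functional on the bounded $\mu$-harmonic functions. In particular, $N_\mu(a) \geq \|a * \nu\|$ for $\mu \in \mathcal C$.

For a kernel $\theta$ on $I$ and a finite set $E \subset W$, let $\theta^E$ be the kernel on $\mathcal O$ that moves the coordinates in $E$ independently according to $\theta$. Given a dominated sequence $(\theta_k)$ and a finitely supported $a$, put
$$q(a) = \limsup_k\|\bar a\theta_k^E\|,$$
where $E$ is any finite set outside which the configurations in the support of $\bar a$ agree with $c_0$. The value does not depend on $E$, and $q$ is a seminorm.

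\begin{lem}\label{lem-wreath}
We have $q(a) \leq \|a * \nu\|$, so $q$ extends continuously to $\ell^1(\Gamma)$. For $\mu \in \mathcal C$ and $a \in \ell^1(\Gamma)$, there are $\mu_n \to \mu$ in $\Prob(\Gamma)$ with
$$\limsup_nN_{\mu_n}(a) \leq q(a).$$
If $\theta_k\zeta = \zeta$ for all $k$, one can take $\mu_n \in \mathcal C$.
\end{lem}

\begin{proof}
Let $I_0 \subset I$ be the finite set of values taken on $E$ by the configurations in the support of $\bar a$. By finite dimensionality, there are $\varepsilon_k \to 0$ with $\|b\theta_k\| \leq \|b\zeta\| + \varepsilon_k\|b\|$ for all $b \in \ell^1(I_0)$. Apply this in one coordinate at a time, integrating over the others. We get $\|\bar a\theta_k^E\| \leq \|a * \nu\| + |E|\varepsilon_k\|a\|$, which proves the first assertion.

We claim that for $a \in \ell^1(\Gamma)$ and $\varepsilon > 0$, there is $\alpha \in \Prob(\Gamma)$ with $\|a * \alpha\| \leq q(a) + 3\varepsilon$, and that $\alpha$ can be taken in $\mathcal C$ if $\theta_k\zeta = \zeta$ for all $k$. We may assume that $a$ is finitely supported. Choose $\theta = \theta_k$ with $\|\bar a\theta^E\| \leq q(a) + \varepsilon$.

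Choose finitely many rays that contain $E$ and all sites moved by the support of $a$. Let $E'$ be the union of initial segments of these rays, with lengths independent and uniform in $\{N,\dots,2N\}$. For large $N$, we have $E \subset E'$, and each $\gamma$ in the support of $a$ changes these lengths by fixed integers. So the laws of $\gamma E'$ and $E'$ become arbitrarily close in total variation.

Choose $\alpha_0 \in \Prob(\Gamma)$ with $\bar\alpha_0 = \mathbb E\,\theta^{E'}(c_0,\cdot\,)$. For large $N$, the element
$$\overline{a * \alpha_0} = \sum_\gamma a(\gamma)\,\mathbb E\,\theta^{\gamma E'}(\gamma c_0,\cdot\,)$$
is within $\varepsilon$ of $\mathbb E\,\bar a\theta^{E'}$, whose norm is at most $\|\bar a\theta^E\|$. Let $\alpha$ be the right convolution of $\alpha_0$ by the uniform measure on a sufficiently large finite subgroup of $\Sigma_0$. Then $\|a * \alpha\| \leq \|\overline{a * \alpha_0}\| + \varepsilon$. If $\theta\zeta = \zeta$, then $\alpha * \nu = \sum_c\bar\alpha_0(c)\nu_c = \nu$. This proves the claim.

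Now let $\mu \in \mathcal C$ and $a_t = t\sum_{k \geq 0}(1-t)^k\,a * \mu^{*k}$. Since $a_t * \nu = a * \nu$, we have $q(a_t) = q(a)$. Choose $\alpha$ with $\|a_t * \alpha\| \leq q(a) + t$, and set $\mu_t = (1-t)\mu + t\alpha$. By \eqref{eq-resolvent}, $N_{\mu_t}(a) \leq q(a) + t$. Let $t \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-example}]
We first choose $\mu$. Every probability measure on $\Gamma$ with image $Q^E(c_0,\cdot\,)$ in $\mathcal O$ belongs to $\mathcal C$. Since $Q$ has positive entries, every $\gamma \in \Gamma$ has positive mass for some element of $\mathcal C$. By convexity, $\{\mu \in \mathcal C \mid \mu(\gamma) > 0\}$ is open and dense in $\mathcal C$.

For $a \in \ell^1(\Gamma)$ and $\varepsilon > 0$, the set $\{\mu \in \mathcal C \mid N_\mu(a) < \|a * \nu\| + \varepsilon\}$ is open by Lemma \ref{lem-perturb}$(\rm i)$. It is dense by Lemma \ref{lem-wreath}, applied to the Ces\`aro means of $Q$. Baire's theorem and the separability of $\ell^1(\Gamma)$ give a fully supported $\mu \in \mathcal C$ with
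$$N_\mu(a) = \|a * \nu\| \qquad (a \in \ell^1(\Gamma)).$$
Thus $a \mapsto a * \nu$ induces an isometry from the predual of the bounded $\mu$-harmonic functions onto $\rL^1(B,\nu)$. Its adjoint is the Poisson transform. So $(B,\nu)$ is the Poisson boundary of $(\Gamma,\mu)$, and $\sB_{\varphi_\mu} = \rL(\Gamma \curvearrowright B)$.

We next prove the Nevo--Sageev property. Let $(\sM,\Theta)$ be an amenable stationary extension and let $w \in W$. Let $\rE_w : \sB_{\varphi_\mu} \to \rL^\infty(Z)$ be $\rE_B$ followed by integration over all coordinates other than $w$. This is a faithful normal conditional expectation, equivariant for the copy of $\Lambda$ at $w$.

Apply Proposition \ref{prop-rigid} to $\rE_w \circ \Theta$. For every unitary $u$ in the copy of $\rL^\infty(Z)$ at $w$, there is $x \in \sM_1$ with $\rE_w(\Theta(x)) = u$. Lemma \ref{lem-mult}, applied to $\rE_w$, gives $\Theta(x) = u$. Applied to $\Theta$, it then gives $u \in \Theta(\mult(\Theta))$. These unitaries and $\rL(\Gamma)$ generate $\sB_{\varphi_\mu}$, so $\Theta(\mult(\Theta)) = \sB_{\varphi_\mu}$.

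Finally, take $(\theta_k)$ and $b_1$ from Lemma \ref{lem-loss}. Fix a site $w$, and for $i \in I$ let $c_i$ be the configuration $c_0$ with its value at $w$ replaced by $i$. Choose a finitely supported $a$ with $\bar a = \sum_ib_1(i)\delta_{c_i}$. Lemma \ref{lem-wreath} gives $\mu_n \to \mu$ such that
$$\limsup_nN_{\mu_n}(a) \leq \limsup_k\|b_1\theta_k\| < \|b_1\zeta\| = \|a * \nu\| = N_\mu(a).$$
By the Russo--Dye theorem, some unitary $u \in \sB_{\varphi_\mu}$ satisfies $|\omega_a(u)| > \limsup_nN_{\mu_n}(a)$. Since $\varphi_{\mu_n} \to \varphi_\mu$, this unitary is not persistent. All unitaries of $\sD_{\varphi_\mu}$ are persistent by the proof of Theorem \ref{thm-main}, so $\sD_{\varphi_\mu} \neq \sB_{\varphi_\mu}$. By Lemma \ref{lem-usb}, $(B,\nu)$ is not uniquely stationary.
\end{proof}

\end{document}
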